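\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{construction}[thm]{Construction}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\newcommand{\integers}{\mathbb{Z}}
\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}

\begin{document}

\title[Automorphisms of cubulated groups that do not split]{Automorphisms of Cubulated Groups That Do Not Virtually Split}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a compact nonpositively curved cube complex whose fundamental group has infinite outer automorphism group, although no finite index subgroup of it splits. Thus Swarup's question about Dehn twists has a negative answer for cubulated groups, even virtually. Allowing torsion, the outer automorphism group can be $\GL_n(\integers)$, or can be virtually generated by one exponentially growing automorphism.
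\end{abstract}

\maketitle

\section{Introduction}

By work of Paulin and Rips, a hyperbolic group $G$ splits whenever $\Out(G)$ is infinite \cite{Paulin, BF}. When $G$ is torsion-free and one-ended, Rips and Sela showed that Dehn twists along its splittings virtually generate $\Out(G)$ \cite{RS}. Swarup asked whether Dehn twists play the same role for CAT(0) groups \cite[Q~2.1]{Bestvina}, and Rips asked for the structure of $\Out(G)$ when $G$ is cubulated (see the introduction to \cite{Fio26}). The strongest results on the cubical question are due to Fioravanti, and concern compact special groups. Such a group $G$ splits if $\Out(G)$ is infinite \cite{Fio23}. Dehn twists need not virtually generate $\Out(G)$, but they do once $G$ is replaced by a suitable finite index subgroup \cite{Fio26}.

This leaves the basic question of whether a cubulated group with infinitely many outer automorphisms must virtually split. One has to allow finite index subgroups, as the crystallographic group $\integers[i]^2\rtimes\langle i\rangle$ shows. The Kazhdan groups with infinite outer automorphism group of \cite{OW, Cornulier} do not bear on the question, since they are not cubulated \cite{NR}.

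We answer this question negatively. For every nontrivial perfect group $A$ that is the fundamental group of a compact nonpositively curved cube complex, we find another such fundamental group $G$ that does not virtually split and has $\Out(G)\cong\Aut(A)$. A version with torsion gives $\Out(G)\cong \GL_n(\integers)$, and also gives a group all of whose infinite order outer automorphisms grow exponentially.

The starting point is an idea of Jankiewicz and Wise \cite{JW}. They impose Pride's relators on a free product of groups without finite quotients, and obtain a cubulated group that does not virtually split. We use their method to build a rigid group $K$ of this kind, and then place a copy of $A$ at each vertex of a graph on which $K$ acts, with adjacent copies commuting. An automorphism of $A$ can be applied to all copies at once. Groups of this form are the graph-wreath products of \cite{KM}. Our arguments about their finite quotients and their actions on trees follow those of Gruenberg \cite{Gruenberg} and of Cornulier and Kar \cite{CK} for wreath products. Our cube complex is a truncated relative of Genevois' lamplighter spaces \cite{Genevois}, and we recognize vertex groups through maximal product subgroups as Genevois and Martin do in \cite{GM}.

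Sections~\ref{sec:small} and~\ref{sec:graph products} collect what we need about small-cancellation and graph products. Section~\ref{sec:base} constructs $K$ and its graph. Section~\ref{sec:wreath} defines $G$, cubulates it, and shows that it does not virtually split. Section~\ref{sec:main} computes $\Out(G)$ and arrives at the main result, Theorem~\ref{thm:main}. The groups promised above appear in Section~\ref{sec:examples}.

\section{Background on small cancellation over free products}\label{sec:small}

\subsection{Conventions}
A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. It \emph{splits} if it is a nontrivial amalgamated product or an HNN extension, and it \emph{virtually splits} if some finite index subgroup splits. A finitely generated group splits if and only if it acts on a tree without a fixed point \cite{Serre}. By a group \emph{without finite quotients} we mean one whose only finite quotient is trivial. Such a group has no proper finite index subgroup. Standard facts about CAT(0) spaces can be found in \cite{BH}.

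\subsection{The small cancellation condition}
Let $F=G_1*\cdots*G_r$. We write $|w|_*$ for the number of syllables in the normal form of $w\in F$.

\begin{defn}
Let $\mathcal R$ be a finite set of cyclically reduced elements of $F$. Consider the weakly cyclically reduced conjugates of the elements of $\mathcal R^{\pm1}$, that is, the conjugates whose first and last syllables are not mutually inverse. If two distinct such conjugates can be written as $PU$ and $PU'$ without cancellation, then $P$ is a \emph{piece} of the corresponding relators. Here the last syllable of $P$ is allowed to merge with the next one. The set $\mathcal R$ is $C'_*(\frac1{20})$ if $|R|_*>20$ and $|P|_*<\frac1{20}|R|_*$ for each $R\in\mathcal R$ and each piece $P$ of $R$.
\end{defn}

Deleting the first and last syllables of a piece leaves a string of whole syllables that occurs in two different places among the cyclic words $\mathcal R^{\pm1}$. This is how we will bound pieces.

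\begin{thm}\label{thm:small}
Suppose $\mathcal R$ is $C'_*(\frac1{20})$ and contains no proper power. Let $K=F/\nclose{\mathcal R}$.
\begin{enumerate}
\item\label{small:greendlinger} If $1\neq w\in F$ is trivial in $K$, then for some $R\in\mathcal R^{\pm1}$ the normal form of $w$ contains more than $\frac34|R|_*$ consecutive syllables of the cyclic word $R$. In particular, each $G_i$ embeds in $K$.
\item\label{small:torsion} Each finite order element of $K$ is conjugate into a factor.
\item\label{small:relhyp} The group $G_i\cap gG_jg^{-1}$ is finite unless $i=j$ and $g\in G_i$. An element that is not conjugate into a factor lies in a unique maximal virtually cyclic subgroup of $K$. This subgroup contains the centralizer of the element, and equals its own normalizer.
\item\label{small:cubulated} If each $G_i$ is cubulated, then so is $K$.
\end{enumerate}
\end{thm}

Parts~\eqref{small:greendlinger} and~\eqref{small:torsion} follow from \cite[Thms~V.9.3 and~V.10.1]{LS}. Part~\eqref{small:relhyp} holds because $K$ is hyperbolic relative to its factors \cite{OsinBook, OsinElem}. Part~\eqref{small:cubulated} is due to Martin and Steenbock \cite{MS}, and is \cite[Thm~6.2]{JW} when the factors are torsion-free.

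\subsection{Pride's relators}
We use the following result of Pride \cite{Pride}, in the form given in \cite[Lem~5.1]{JW}.

\begin{lem}\label{lem:pride}
Let $k\geq1$, and let $\alpha_i,\beta_i,\gamma_i,\delta_i,\rho_i,\sigma_i,\tau_i,\theta_i$ be positive integers for $1\leq i\leq k$. With products taken over $i=1,\dots,k$, put
\begin{align*}
R_1&=\textstyle\prod xy^{\alpha_i}, & R_2&=\textstyle\prod yx^{\beta_i},\\
R_3&=\textstyle\prod x^{\gamma_i}y^{-\delta_i}, & R_4&=\textstyle\prod xy^{\rho_i}xy^{-\rho_i},\\
R_5&=\textstyle\prod yx^{\sigma_i}yx^{-\sigma_i}, & R_6&=\textstyle\prod (xy)^{\tau_i}(x^{-1}y^{-1})^{\theta_i}.
\end{align*}
Then $\langle x,y\mid R_1,\dots,R_6\rangle$ does not split.
\end{lem}

\section{Background on graph products}\label{sec:graph products}

Let $\Gamma$ be a locally finite simplicial graph without triangles, with vertex set $V$. Let $\lk(v)$ be the set of neighbors of $v$, and let $\st(v)=\lk(v)\cup\{v\}$. Given nontrivial groups $\{A_v\}_{v\in V}$, their \emph{graph product} $\Lambda$ is the quotient of their free product in which $A_u$ commutes with $A_v$ whenever $u$ and $v$ are adjacent.

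For $S\subset V$, the subgroup $\Lambda_S=\langle A_v : v\in S\rangle$ is the graph product over the subgraph induced by $S$, and killing the other vertex groups gives a retraction $\Lambda\to\Lambda_S$. These retractions show that $\Lambda_S\cap\Lambda_{S'}=\Lambda_{S\cap S'}$. So for each $\lambda\in\Lambda$ there is a smallest set $\supp(\lambda)$ with $\lambda\in\Lambda_{\supp(\lambda)}$, and it is finite. For each $z\in V$ we have
\begin{equation}\label{eq:amalgam}
\Lambda=\Lambda_{V-\{z\}}*_{\Lambda_{\lk(z)}}\Lambda_{\st(z)}.
\end{equation}
A subgroup is \emph{parabolic} if it is conjugate to $\Lambda_S$ for some finite $S$.

\begin{lem}\label{lem:parabolic}
Let $\Lambda$ be as above.
\begin{enumerate}
\item\label{par:nested} If $\Lambda_S\subset g\Lambda_{S'}g^{-1}$ then $S\subset S'$. If moreover $S=S'$, then the two subgroups are equal.
\item\label{par:intersection} The intersection of two parabolic subgroups is parabolic.
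\item\label{par:product} Suppose $\Gamma$ has girth at least $5$. If a finitely generated subgroup $H\subset\Lambda$ is the direct product of two infinite groups, then $H$ is conjugate into some $\Lambda_{\st(v)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of \eqref{par:nested} follows by killing $\Lambda_{S'}$. For the second, the retraction to $\Lambda_S$ is injective on $g\Lambda_Sg^{-1}$, and is already surjective on its subgroup $\Lambda_S$. Part~\eqref{par:intersection} involves only finitely many vertices, and is proven in \cite[\S3]{AM}.

For \eqref{par:product}, conjugate $H$ into $\Lambda_S$ with $S$ finite and as small as possible. Minasyan and Osin consider graph products over finite graphs that have at least two vertices and are not joins. They show that a subgroup lying in no proper parabolic subgroup is virtually cyclic or acylindrically hyperbolic \cite[Thm~2.12]{MO}. A product of two infinite groups is neither \cite[\S7]{OsinAH}. So $S$ is a single vertex or spans a join. As $\Gamma$ has no $4$-cycle, one side of the join is a single vertex $v$, and $S\subset\st(v)$.
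\end{proof}

The \emph{Davis complex} of $\Lambda$ has a $0$-cube for each coset $\lambda\Lambda_\sigma$, where $\sigma$ is a possibly empty set of pairwise adjacent vertices. Its cubes are the intervals for the inclusion order. It is a CAT(0) square complex \cite{Davis}. Label the $1$-cube from $\lambda\Lambda_\sigma$ to $\lambda\Lambda_{\sigma\sqcup\{v\}}$ by $v$. Opposite sides of a square have the same label, so each hyperplane has a label.

The next lemma is a special case of Sageev's work on ends \cite{Sageev}. We include its short proof.

\begin{lem}\label{lem:one end}
Let a finitely generated one-ended group $H$ act on a finite dimensional CAT(0) cube complex with finite hyperplane stabilizers. Then $H$ fixes a point.
\end{lem}

\begin{proof}
Fix a $0$-cube $p$ and a finite symmetric generating set of $H$. Let $\mathcal U$ be the finite set of hyperplanes that separate $p$ from $sp$ for some generator $s$. If a hyperplane $U$ separates $hp$ from $hsp$ then $h^{-1}U\in\mathcal U$. So for a given $U$ this happens for only finitely many edges $(h,hs)$ of the Cayley graph. Since $H$ is one-ended, exactly one side of $U$ contains $hp$ for only finitely many $h$. Let $H_U$ be the set of these $h$, and note that $H_{gU}=gH_U$.

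A hyperplane separating $p$ from $hp$ has the form $gU$ with $U\in\mathcal U$, and either $1$ or $h$ lies in $gH_U$. There are at most $2\sum_{U\in\mathcal U}|H_U|$ such hyperplanes. Hence the orbit $Hp$ is bounded, and its circumcenter is fixed.
\end{proof}

\section{A rigid group that does not virtually split}\label{sec:base}

Fix a finite group $\Pi$, possibly trivial. Fix a nontrivial group $B$ without finite quotients that is the fundamental group of a compact nonpositively curved square complex. Such groups are provided by \cite{WiseThesis, BM}. Note that $B$ is torsion-free.

\begin{construction}\label{con:K}
Let $F=B*\Pi*\langle x\rangle*\langle y\rangle$. Let $b_1,\dots,b_m$ be a list of nontrivial elements consisting of generators of $B$ followed by generators of $\Pi$. Let $k=100$. Let $K$ be the quotient of $F$ by the relators $R_1,\dots,R_6$ of Lemma~\ref{lem:pride} together with
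\[
R_7=x\prod_{i=1}^k b_1y^{\mu_i}b_1y^{-\mu_i},\qquad
R_8=y\prod_{i=1}^k b_1x^{\nu_i}b_1x^{-\nu_i},\qquad
R_{8+j}=b_j\prod_{i=1}^k x^{\eta_{ij}}y
\]
for $1\leq j\leq m$. We take $\tau_i=2i-1$ and $\theta_i=2i$. The exponents $\alpha_i$, $\beta_i$, $\gamma_i$, $\delta_i$, $\rho_i$, $\sigma_i$, $\mu_i$, $\nu_i$, $\eta_{ij}$ are chosen to be pairwise distinct integers, all at least $2$.
\end{construction}

\begin{lem}\label{lem:pieces}
These relators are $C'_*(\frac1{20})$, and none is a proper power.
\end{lem}

\begin{proof}
Each relator is cyclically reduced and has at least $200$ syllables. Call a syllable \emph{large} if it is $x^n$ or $y^n$ with $|n|\geq2$. Let $R\neq R_6$ be a relator. Any three cyclically consecutive syllables of $R$ include a large one, and the absolute value of its exponent appears in no other relator. If $R$ is one of $R_1,R_2,R_3,R_{8+j}$, then that syllable occurs just once in $R^{\pm1}$. Otherwise it occurs once in $R$, where its neighbors lie in $\{x,y,b_1\}$, and once in $R^{-1}$, where its neighbors lie in the disjoint set $\{x^{-1},y^{-1},b_1^{-1}\}$. So three consecutive syllables of $R^{\pm1}$ occur in only one place, and pieces of $R$ have at most $4$ syllables.

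The cyclic word $R_6$ consists of alternating runs of positive and negative letters. The runs have the distinct lengths $2,4,\dots,4k$, and each letter is a syllable. A string that meets three runs therefore occurs in only one place. So pieces of $R_6$ have at most $8k+2=802$ syllables, whereas $|R_6|_*=2k(2k+1)=40200$.

Each relator contains a string that occurs in only one place, so it is not a proper power.
\end{proof}

By Theorem~\ref{thm:small}\eqref{small:greendlinger} we have:
\begin{equation}\label{eq:short}
\text{if $1\neq w\in F$ and $|w|_*\leq150$, then $w\neq1$ in $K$.}
\end{equation}

\begin{lem}\label{lem:K}
The group $K$ is cubulated, one-ended, and generated by $x$ and $y$. It is without finite quotients and does not split. It is torsion-free if $\Pi$ is trivial.
\end{lem}

\begin{proof}
Cubulation and the claim about torsion follow from Theorem~\ref{thm:small}. The relators $R_{8+j}$ show that $x$ and $y$ generate. So $K$ is a quotient of the group in Lemma~\ref{lem:pride}, and does not split. As $K$ is infinite, it is one-ended by Stallings' theorem. A homomorphism from $K$ to a finite group kills $B$. It then kills $x$ and $y$ because of $R_7$ and $R_8$.
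\end{proof}

\begin{lem}\label{lem:commuting}
Each nontrivial $g\in K$ lies in a subgroup $E(g)$, which is not normal in $K$, so that $E(hgh^{-1})=hE(g)h^{-1}$ for all $h$, and $E(g)=E(g')$ whenever $g$ and $g'$ are nontrivial and commute. Moreover, $K$ has trivial center.
\end{lem}

\begin{proof}
We first show that $\Pi$ is malnormal. If not, choose $g\in F$ with $|g|_*$ minimal such that the image of $g$ lies outside $\Pi$ and $g\pi g^{-1}=\pi'$ in $K$ for some nontrivial $\pi,\pi'\in\Pi$. By minimality $g$ neither starts nor ends with a syllable from $\Pi$, so $g\pi g^{-1}\pi'^{-1}$ is a normal form. It contains a string of more than $\frac34|R|_*$ syllables of some relator $R$ or its inverse. In a relator, the two neighbors of a syllable from $\Pi$ lie in different factors. Hence $\pi$ is not interior to the string, and the string lies in $g\pi$ or in $\pi g^{-1}\pi'^{-1}$. So $g$ contains more than half of $R^{\pm1}$ and can be shortened, which is a contradiction.

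The other factors are torsion-free. Combined with Theorem~\ref{thm:small}\eqref{small:relhyp}, this shows that the factors form a malnormal family. If $g$ lies in a conjugate of a factor, then that conjugate is unique and contains the centralizer of $g$, and we let $E(g)$ be that conjugate. Otherwise let $E(g)$ be the maximal virtually cyclic subgroup containing $g$. Two commuting nontrivial elements fall under the same case, and have the same subgroup. Each $E(g)$ is a proper subgroup equal to its normalizer, so it is not normal. Finally, a central element lies in $E(x)\cap E(y)=\langle x\rangle\cap\langle y\rangle=1$.
\end{proof}

From now on, $\Gamma$ is the graph with vertex set $V=K/\Pi$ in which $g\Pi$ is joined to $gx\Pi$ and to $gy\Pi$ for every $g\in K$. Its base vertex is $o=\Pi$. The elements of $K$ that move $o$ to a neighbor form the set $\Sigma=\Pi\{x^{\pm1},y^{\pm1}\}\Pi$.

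\begin{lem}\label{lem:graph}
The graph $\Gamma$ has the following properties.
\begin{enumerate}
\item\label{graph:girth} It is infinite, connected, regular of degree $4|\Pi|$, and has girth at least $5$.
\item\label{graph:components} For each $z\in V$, every component of the subgraph induced by $V-\st(z)$ is infinite.
\item\label{graph:rigid} If $\psi\in\Aut(K)$ satisfies $\psi(\Pi)=\Pi$ and $\psi(\Sigma)=\Sigma$, then $\psi$ is conjugation by an element of $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
The same definition applied to $F_0=\Pi*\langle x\rangle*\langle y\rangle$ gives a regular tree $T$ of degree $4|\Pi|$, with a surjective and locally surjective map $T\to\Gamma$. If $h\in F_0$ moves the base vertex of $T$ a distance $d$, then $|h|_*\leq 2d+1$. By \eqref{eq:short} the map is injective on balls of radius $3$. This proves \eqref{graph:girth}.

For \eqref{graph:components}, let $v=g\Pi\notin\st(z)$. The vertices $gx^n\Pi$ form an embedded line through $v$, and we claim that one of its two rays from $v$ avoids $\st(z)$. Otherwise $gx^l\Pi$ and $gx^n\Pi$ lie in $\st(z)$ for some $l<0<n$. Then $x^{n-l}$ is equal in $K$ to some $h\in F_0$ that moves the base vertex of $T$ a distance at most $2$. By \eqref{eq:short} we have $x^{n-l}=h$ in $F_0$, so $l=-1$ and $n=1$. Thus two distinct neighbors of $v$ lie in $\st(z)$. The girth forces $z=v$, which is a contradiction.

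For \eqref{graph:rigid}, the four double cosets that make up $\Sigma$ are distinct by \eqref{eq:short}, and $\psi$ permutes them compatibly with inversion. After composing $\psi$ with conjugation by an element of $\Pi$, we have $\psi(x)=x'\pi_1$ and $\psi(y)=\pi_2y'\pi_3$. Here each $\pi_i\in\Pi$, one of $x',y'$ is $x^{\pm1}$, and the other is $y^{\pm1}$. Applying $\psi$ to $R_1$ shows that
\[
w=\prod_{i=1}^k x'(\pi_1\pi_2)\,y'\,\big((\pi_3\pi_2)y'\big)^{\alpha_i-1}\pi_3
\]
is trivial in $K$. It is nontrivial in $F$, so it shares more than $150$ consecutive syllables with a relator or its inverse.

If any of $\pi_1\pi_2$, $\pi_3\pi_2$, $\pi_3$ is nontrivial, then any four consecutive syllables of $w$ include one from $\Pi$. But a relator has at most one syllable from $\Pi$. Hence $\pi_1=\pi_2=\pi_3=1$. The shared string now contains $x'y'^{\alpha_i}x'y'^{\alpha_{i+1}}$ for some $i$, so the relator is $R_1$. In $R_1^{-1}$ the exponents come in the opposite cyclic order. Therefore the string lies in $R_1$ itself, and $x'=x$ and $y'=y$. Since $x$ and $y$ generate $K$, we are done.
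\end{proof}

\section{Cubulating the graph-wreath product}\label{sec:wreath}

Let $Y$ be a compact connected nonpositively curved cube complex on which $\Pi$ acts by cubical automorphisms fixing a $0$-cube $y_0$. Then $\Pi$ acts on $A=\pi_1(Y,y_0)$. We assume that $A$ is nontrivial, and hence infinite.

\begin{construction}\label{con:G}
Let
\[
G=\big(K*_\Pi(A\rtimes\Pi)\big)\big/\nclose{\,[A,xAx^{-1}],\ [A,yAy^{-1}]\,}.
\]
For $v=g\Pi\in V$ let $A_v=gAg^{-1}$. The amalgam is the semidirect product of the free product of the groups $A_v$ with $K$. The conjugates by $K$ of the added relations say precisely that $A_u$ and $A_v$ commute when $u$ and $v$ are adjacent. Hence
\[
G=\Lambda\rtimes K,
\]
where $\Lambda$ is the graph product of the groups $A_v$ over $\Gamma$. We have $A_o=A$, and $gA_vg^{-1}=A_{gv}$ for $g\in K$.
\end{construction}

\begin{lem}\label{lem:cubulated}
The group $G$ is cubulated. If $\Pi$ is trivial, then $G$ is the fundamental group of a compact nonpositively curved cube complex.
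\end{lem}

\begin{proof}
Let $K$ act properly and cocompactly on the CAT(0) cube complex $\widetilde X$. Choose a $0$-cube $p_0$, and let $C$ be the combinatorial convex hull of the finite set $\Pi\{p_0,xp_0,yp_0\}$. It is compact and $\Pi$-invariant. For $v=g\Pi$ let $C_v=gC$. If $u$ and $v$ are adjacent, then $C_u\cap C_v$ is nonempty and convex.

Write $K\times_\Pi Y=\bigsqcup_{v\in V} Y_v$, so each $Y_v$ is a based copy of $Y$, and $K$ acts on $\widetilde X\times\prod_vY_v$. Consider a product $Q\times\prod_vQ_v$ of a cube $Q$ of $\widetilde X$ and cubes $Q_v$ of $Y_v$. Say $v$ is \emph{active} in it if $Q_v$ is not the basepoint. Let $Z$ be the cube complex formed by the products satisfying:
\begin{enumerate}
\item[(a)] the active vertices are pairwise adjacent;
\item[(b)] $Q\subset C_v$ for each active $v$.
\end{enumerate}
Since $\Gamma$ has no triangles,
\[
Z=\widetilde X\ \cup\ \bigcup_{v}\,(C_v\times Y_v)\ \cup\ \bigcup_{\{u,v\}}\big((C_u\cap C_v)\times Y_u\times Y_v\big),
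\]
where the last union is over the edges of $\Gamma$. Each cube of $\widetilde X$ lies in finitely many $C_v$. So the projection $Z\to\widetilde X$ is proper, and $K$ acts properly and cocompactly on $Z$.

We check that $Z$ is nonpositively curved. Its links are subcomplexes of joins of links of $\widetilde X$ and $Y$, so they are simplicial. Consider a set of pairwise adjacent vertices in the link of a $0$-cube $q=(p,(q_v))$. As $\widetilde X$ and $Y$ have flag links, the corresponding $1$-cubes form a corner of a product $Q\times\prod Q_v$. A vertex of $\Gamma$ is active in this product exactly when it is active in $q$ or in one of the given $1$-cubes. Any two of those $1$-cubes span a square of $Z$. So any two active vertices are both active in some cube of $Z$, which gives (a). In the same way, if $v$ is active then $C_v$ contains $p$ and each $1$-cube of $Q$ at $p$. Convexity of $C_v$ gives (b). Thus the link is flag.

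Next we compute $\pi_1Z$. Attaching each $C_v\times Y_v$ to $\widetilde X$ along the contractible subcomplex $C_v$ yields the free product of the groups $\pi_1Y_v=A_v$. The complex $(C_u\cap C_v)\times Y_u\times Y_v$ is attached along $(C_u\cap C_v)\times(Y_u\vee Y_v)$, which imposes exactly the relations $[A_u,A_v]=1$. So $\pi_1Z=\Lambda$. As $K$ preserves the simply connected subcomplex $\widetilde X$, it acts on $\pi_1Z$, and this is the action of Construction~\ref{con:G}.

Fix a lift of $\widetilde X$ to the universal cover $\widetilde Z$. Each element of $K$ has a unique lift preserving it. Together with the deck group, these lifts give an action of $G=\Lambda\rtimes K$ on $\widetilde Z$, which is proper and cocompact because the action of $K$ on $Z$ is. If $\Pi$ is trivial, then $K$ acts freely on $Z$, and so $G$ acts freely on $\widetilde Z$.
\end{proof}

The group of coinvariants $H_1(A)_\Pi$ vanishes exactly when every $\Pi$-invariant homomorphism from $A$ to an abelian group is trivial. For trivial $\Pi$ this says that $A$ is perfect.

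\begin{lem}\label{lem:no splitting}
If $H_1(A)_\Pi=0$, then $G$ is without finite quotients and does not split.
\end{lem}

\begin{proof}
A homomorphism $f$ from $G$ to a finite group kills $K$. So $f(A)=f(xAx^{-1})$, and this group commutes with itself. The restriction of $f$ to $A$ is $\Pi$-invariant since $\Pi\subset K$. Thus $f(A)$ is trivial, and so is $f$.

Now let $G$ act on a tree, which we subdivide so that there are no inversions. Suppose first that $A$, and hence every $A_v$, contains a hyperbolic element. If $u$ is adjacent to $v$, then $A_u$ centralizes each hyperbolic element of $A_v$, so it acts by translations on its axis. It follows that all hyperbolic elements of $A_u\cup A_v$ have the same axis. As $\Gamma$ is connected, a single line $L$ is the axis of all hyperbolic elements of all the $A_v$, and each $A_v$ acts on $L$ by translations. The line $L$ is therefore $K$-invariant. Since $\Aut(L)$ is residually finite, $K$ acts trivially on it. So translation along $L$ gives a nontrivial $\Pi$-invariant homomorphism $A\to\integers$, which is impossible.

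Hence every element of $A$ is elliptic. As $A$ is finitely generated, each $A_v$ has a nonempty fixed subtree $T_v$ \cite[I.6.5]{Serre}. If $u$ and $v$ are adjacent, then $A_u$ preserves $T_v$ and has a fixed point, so $T_u\cap T_v\neq\emptyset$. By Lemma~\ref{lem:K}, there is a point $p$ fixed by $K$. Let $p_v$ be the point of $T_v$ nearest to $p$. Then $gp_v=p_{gv}$ for $g\in K$, so all the points $p_v$ lie at the same distance from $p$. For adjacent $u$ and $v$, a geodesic from $p$ to $T_u\cap T_v$ passes through both $p_u$ and $p_v$, and so $p_u=p_v$. Since $\Gamma$ is connected, all the points $p_v$ coincide. This point is fixed by $K$ and by $A$, and hence by $G$.
\end{proof}

\section{Main theorem}\label{sec:main}

Let $\Aut_\Pi(A)$ be the group of automorphisms of $A$ that commute with the action of $\Pi$. By the presentation in Construction~\ref{con:G}, each $\phi\in\Aut_\Pi(A)$ extends to an automorphism $\widehat\phi$ of $G$ that is the identity on $K$. We will show that these account for all of $\Out(G)$. In the next three lemmas $\Phi$ is an arbitrary automorphism of $G$.

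\begin{lem}\label{lem:characteristic}
We have $\Phi(\Lambda)=\Lambda$, and $\Phi(K)$ is conjugate to $K$.
\end{lem}

\begin{proof}
Let $f$ be $\Phi$ followed by the projection $G\to K$. Suppose $f(A)$ is nontrivial. Then each $f(A_v)$ is nontrivial. By Lemma~\ref{lem:commuting}, for adjacent $u$ and $v$ the subgroup $E(g)$ is the same for all nontrivial $g\in f(A_u)\cup f(A_v)$. As $\Gamma$ is connected, it is one subgroup $E$ for all nontrivial $g\in\bigcup_vf(A_v)$. Then $E$ contains $f(A)$ and is normalized by $f(K)$. So $E$ is normal in $f(G)=K$, contradicting Lemma~\ref{lem:commuting}. Hence $\Phi(\Lambda)\subset\Lambda$, and applying this to $\Phi^{-1}$ gives equality.

Consequently $\Phi(K)$ projects isomorphically to $K$. The action of $\Lambda$ on its Davis complex extends to $G$, with $K$ acting on cosets by conjugation. For $\lambda\in\Lambda$ and $g\in K$, the element $\lambda g$ sends a hyperplane labelled $v$ to one labelled $gv$. Thus $\Phi(K)$ has finite hyperplane stabilizers, and it fixes a point by Lemmas~\ref{lem:K} and~\ref{lem:one end}. So it stabilizes a cube, and fixes the largest coset $\lambda\Lambda_\sigma$ in that cube. The finite set $\sigma\subset V$ is then $K$-invariant, so it is empty. Therefore $\Phi(K)\subset\lambda K\lambda^{-1}$. Equality holds as both groups project isomorphically to $K$.
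\end{proof}

\begin{lem}\label{lem:vertex groups}
There is an automorphism $v\mapsto\bar v$ of $\Gamma$ such that $\Phi(A_v)$ is conjugate in $\Lambda$ to $A_{\bar v}$ for each $v$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:parabolic} throughout. The group $\Lambda_{\st(v)}=A_v\times\Lambda_{\lk(v)}$ is a finitely generated product of two infinite groups. So $\Phi(\Lambda_{\st(v)})$ lies in a conjugate $H$ of some $\Lambda_{\st(u)}$. Likewise $\Phi^{-1}(H)$ lies in a conjugate $H'$ of some $\Lambda_{\st(w)}$. Then $\Lambda_{\st(v)}\subset H'$, so $\st(v)\subset\st(w)$. These sets have the same size, so they are equal, and $\Lambda_{\st(v)}=H'$. Hence $\Phi(\Lambda_{\st(v)})=H$ is parabolic.

If $u,u'$ are distinct neighbors of $v$, then $\st(u)\cap\st(u')=\{v\}$ because of the girth. So $\Phi(A_v)=\Phi(\Lambda_{\st(u)})\cap\Phi(\Lambda_{\st(u')})$ is parabolic. It therefore contains a conjugate $J$ of some vertex group $A_{\bar v}$. By the same reasoning $\Phi^{-1}(J)$ is parabolic. It is nontrivial and lies in $A_v$, so it equals $A_v$. Thus $\Phi(A_v)=J$.

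The vertex $\bar v$ is unique, and $v\mapsto\bar v$ is a bijection whose inverse comes from $\Phi^{-1}$. If two distinct vertices are not adjacent, then retracting to the free product of their vertex groups shows that no conjugates of these two groups commute. So the bijection and its inverse preserve adjacency.
\end{proof}

\begin{lem}\label{lem:standard}
Up to an inner automorphism, $\Phi$ equals $\widehat\phi$ for some $\phi\in\Aut_\Pi(A)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:characteristic} we may assume $\Phi(K)=K$. After a further conjugation by an element of $K$, we may assume $\bar o=o$. Let $\psi$ be the restriction of $\Phi$ to $K$. Then $\overline{go}=\psi(g)o$ for each $g\in K$. Since $v\mapsto\bar v$ is an automorphism of $\Gamma$ fixing $o$, we get $\psi(\Pi)=\Pi$ and $\psi(\Sigma)=\Sigma$. By Lemma~\ref{lem:graph}\eqref{graph:rigid}, after conjugating by an element of $\Pi$ we may assume that $\Phi$ is the identity on $K$. We still have $\Phi(A)=cAc^{-1}$ for some $c\in\Lambda$.

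For each $v$ choose $g_v\in K$ with $g_vo=v$, taking $g_o=1$. Put $c_v=g_vcg_v^{-1}$. Then $\Phi(A_v)=c_vA_vc_v^{-1}$ and $\supp(c_v)=g_v\supp(c)$. Since vertex stabilizers in $K$ are finite, each vertex of $\Gamma$ lies in $\supp(c_v)$ for only finitely many $v$.

Fix $z\notin\st(o)$, and consider the Bass--Serre tree of the amalgam \eqref{eq:amalgam}. For $v\notin\st(z)$, the group $\Phi(A_v)$ fixes the vertex $t_v=c_v\Lambda_{V-\{z\}}$. It fixes no edge, as it is not conjugate into $\Lambda_{\lk(z)}$. So $t_v$ is its only fixed vertex. If $u,v\notin\st(z)$ are adjacent, then $\Phi(A_u)$ and $\Phi(A_v)$ commute, and so $t_u=t_v$. Thus $t_v$ is constant on the component of $V-\st(z)$ containing $o$. This component is infinite by Lemma~\ref{lem:graph}\eqref{graph:components}, so it contains some $v$ with $z\notin\supp(c_v)$. Therefore $t_o=t_v=\Lambda_{V-\{z\}}$, which means that $z\notin\supp(c)$.

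We conclude that $c\in\Lambda_{\st(o)}$, so $c$ normalizes $A$ and $\Phi(A)=A$. The restriction $\phi$ of $\Phi$ to $A$ commutes with $\Pi$, since $\Phi$ fixes $\Pi$ pointwise. Hence $\Phi=\widehat\phi$.
\end{proof}

\begin{thm}\label{thm:main}
Let $Y$ be a compact connected nonpositively curved cube complex with $A=\pi_1(Y,y_0)$ nontrivial. Let $\Pi$ be a finite group acting on $Y$ by cubical automorphisms fixing the $0$-cube $y_0$, and suppose $H_1(A)_\Pi=0$. Then there is a cubulated group $G$ such that:
\begin{enumerate}
\item $G$ has no proper finite index subgroup and does not split.
\item $\Out(G)\cong\Aut_\Pi(A)$.
\end{enumerate}
If $\Pi$ is trivial, then $G$ is the fundamental group of a compact nonpositively curved cube complex.
\end{thm}

\begin{proof}
Let $G$ be as in Construction~\ref{con:G}. By Lemmas~\ref{lem:cubulated} and~\ref{lem:no splitting}, only $\Out(G)$ remains to be computed. Lemma~\ref{lem:standard} shows that $\phi\mapsto\widehat\phi$ induces a surjective homomorphism $\Aut_\Pi(A)\to\Out(G)$.

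Suppose $\widehat\phi$ is conjugation by $\lambda g$, where $\lambda\in\Lambda$ and $g\in K$. Then $\lambda g$ centralizes $K$. Projecting to $K$ shows that $g$ is central, so $g=1$ by Lemma~\ref{lem:commuting}. Now $\supp(\lambda)$ is a finite $K$-invariant subset of $V$, so $\lambda=1$. Hence $\phi$ is the identity, and the homomorphism is injective.
\end{proof}

\section{Many automorphisms and no Dehn twists}\label{sec:examples}

A Dehn twist is defined from a splitting, so the groups of Theorem~\ref{thm:main} have no Dehn twists that are nontrivial in $\Out(G)$. Passing to a finite index subgroup changes nothing, as there is no proper one.

\begin{exmp}\label{exmp:torsion-free}
There is a compact nonpositively curved cube complex $X$ such that $\Out(\pi_1X)$ is infinite and $\pi_1X$ does not virtually split.

Take $\Pi$ trivial, and let $A$ be the group $B$ of Section~\ref{sec:base}. As $B$ is finitely generated and without finite quotients, it is perfect. Theorem~\ref{thm:main} gives $X$ with $\Out(\pi_1X)\cong\Aut(B)$. The group of inner automorphisms of $B$ is a nontrivial quotient of $B$, and so it is infinite.
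\end{exmp}

The remaining examples use a nontrivial $\Pi$, so the groups $G$ have torsion.

\begin{exmp}\label{exmp:GLn}
For each $n\geq1$ there is a cubulated group $G$ that does not virtually split and has $\Out(G)\cong\GL_n(\integers)$. More generally, $\Out(G)$ can be the centralizer in $\GL_n(\integers)$ of any group $M$ of signed permutation matrices.

Let $D\subset\integers^3$ consist of the vectors with even coordinate sum, and let $W$ be the group of all signed permutations of $\integers^3$. The vectors $\pm e_i\pm e_j$ with $i\neq j$ generate $D$ and form a single $W$-orbit. Since $e_1-e_3=(e_1-e_2)+(e_2-e_3)$, their common class in the coinvariants is zero. So $D_W=0$.

Let $A=D\otimes\integers^n$ and $\Pi=W\times M$. Then $\Pi$ acts by signed permutations on $\mathbb R^3\otimes\mathbb R^n$ with its standard cubical structure, and preserves the lattice $A$. It therefore acts on the cubical torus $Y=(\mathbb R^3\otimes\mathbb R^n)/A$, fixing the origin. We have $H_1(A)_\Pi=0$ because $D_W=0$. Only scalar matrices commute with $W$, so the endomorphisms of $A$ commuting with $W$ are the maps $1\otimes N$ with $N$ an integer matrix. Thus $\Aut_\Pi(A)$ is the centralizer of $M$ in $\GL_n(\integers)$, and Theorem~\ref{thm:main} applies.
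\end{exmp}

An outer automorphism \emph{grows exponentially} if the length of some conjugacy class grows exponentially under its iterates. Our last example shows that one cannot recover a positive answer by replacing Dehn twists with arbitrary polynomially growing automorphisms.

\begin{exmp}\label{exmp:exponential}
There is a cubulated group $G$ that does not virtually split, such that $\Out(G)\cong\integers\times\integers/8$ and each infinite order element of $\Out(G)$ grows exponentially.

Let $\zeta$ be a primitive $8$th root of unity. Multiplication by $\zeta$ is a signed permutation of the basis $1,\zeta,\zeta^2,\zeta^3$ of $\integers[\zeta]\cong\integers^4$. Apply Example~\ref{exmp:GLn} with $M=\langle\zeta\rangle$. The centralizer of $M$ is the unit group $\integers[\zeta]^\times=\langle1+\sqrt2\rangle\times\langle\zeta\rangle$. An infinite order element $\phi$ of this group has an eigenvalue of modulus greater than $1$, so the norm of $\phi^j(a)$ grows exponentially in $j$ for some $a\in A$. By the flat torus theorem \cite[Thm~II.7.1]{BH}, translation length on the CAT(0) cube complex for $G$ restricts to a Euclidean norm on $A$. Translation length is at most a constant multiple of conjugacy length. Hence the conjugacy length of $\widehat\phi^{\,j}(a)$ in $G$ grows exponentially.
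\end{exmp}

\end{document}
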